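\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\NN}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\rma}{\mathbb R_{\max}}
\newcommand{\M}{\mathcal M}
\newcommand{\mP}{\mathcal P}
\newcommand{\PP}{\mathbb P}

\title{A short proof that the memory loss property is generic\\ in the max-plus algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of random max-plus matrices has the memory loss property if one of its finite products has rank~1 with positive probability. G.~Merlet proved that this property is generic, both for laws with atoms and for general laws.

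We give a short and self-contained proof of his two theorems. It rests on one elementary fact about long paths of maximal weight, applied twice, and uses neither the max-plus spectral theorem nor the periodicity of powers. It also shows that the exceptional pairs of $k\times k$ matrices satisfy a linear relation with integer coefficients bounded by~$4k$.
\end{abstract}

\section{Introduction}
Let $(A(n))_{n\in\NN}$ be random $k\times k$ matrices, and let the vectors $X_n\in\R^k$ evolve according to
\begin{equation}\label{rec}
(X_{n+1})_i=\max_j\bigl(A_{ij}(n)+(X_n)_j\bigr).
\end{equation}
The memory loss property (MLP) is the main hypothesis of several stability theorems for this recursion (J.~Mairesse~\cite{Mairesse}, S.~Gaubert and D.~Hong~\cite{GH}, G.~Merlet~\cite{CLT}). G.~Merlet~\cite{Merlet} showed that an i.i.d.\ sequence has the MLP unless the primitive matrices in the support of its law lie in finitely many affine hyperplanes. His proof is the only one we know of.

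We keep his plan, which is to build from two generic matrices $A$ and $B$ a product whose only critical circuit is a loop, but we use a different construction. In~\cite{Merlet} the product is $A^{\otimes m}\otimes B\otimes A^{\otimes n}$. Its critical node is found by following optimal paths of $A$, so these paths have to be unique. This is the purpose of the strictly reduced matrices of that paper and of one of its three families of hyperplanes. The argument also relies on the spectral theorem and on the periodicity of powers.

We use the product $B\otimes A^{\otimes n}$, whose critical node can be read directly from $B$. There are vectors $u$ and $v$ such that $A^{\otimes n}_{ij}\le v_i+u_j$ for all large $n$, and we can choose $n$ to have equality at any one entry. For the right $n$, the critical node is the row where $u_i+B_{ij}+v_j$ is largest, and ties between optimal paths of $A$ do not matter. A second simplification is that we obtain rank~1 from finitely many strict inequalities. These persist under perturbation, so general laws need no further estimate.

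Section~\ref{secmodel} fixes the notation. Section~\ref{secmlp} states the theorems and reduces them to three lemmas, which are proved in sections~\ref{secpowers} and~\ref{secmain}. No outside result is used.

\section{Modeling}\label{secmodel}
\subsection{Max-plus algebra}
In applications to queues, timetables or production lines, $(X_n)_i$ is the time at which event $i$ occurs for the $n$th time, and the entries of $A(n)$ are delays (see F.~Baccelli et al.~\cite{BCOQ}). An absent constraint is encoded by $-\infty$, so the entries belong to $\rma=\R\cup\{-\infty\}$. With the product
$$(A\otimes B)_{ij}=\max_h\,(A_{ih}+B_{hj}),$$
equation~(\ref{rec}) becomes $X_{n+1}=A(n)\otimes X_n$.

Our matrices belong to the semigroup $\M_k$ of $k\times k$ matrices that have a finite entry in each row. A matrix is \emph{finite} if all its entries are, and \emph{primitive} if one of its powers is finite. The primitive matrices form a subset $\mP_k$ of $\M_k$. If $A\in\M_k$ and $B$ is finite, then $A\otimes B$ is finite. Hence all large powers of a primitive matrix are finite.

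We give $\M_k$ the topology of entrywise convergence in $[-\infty,+\infty)$. It is the topology of the distance $\max_{i,j}|\arctan A_{ij}-\arctan B_{ij}|$ used in~\cite{Merlet}, and it makes the product continuous.

\subsection{Paths and circuits}
A \emph{path} of $A\in\M_k$ is a sequence $p=(i_0,\dots,i_n)$ of nodes in $\{1,\dots,k\}$ whose \emph{weight}
$$w(A,p)=A_{i_0i_1}+\dots+A_{i_{n-1}i_n}$$
is finite. Its \emph{length} is $|p|=n\ge0$ and its \emph{arcs} are the pairs $(i_{t-1},i_t)$. It is \emph{simple} if its nodes are distinct. It is a \emph{circuit} if $n\ge1$ and $i_n=i_0$, and an \emph{elementary circuit} if moreover $i_1,\dots,i_n$ are distinct. Deleting elementary circuits one at a time turns any path into a simple path with the same ends.

The entry $A^{\otimes n}_{ij}$ is the greatest weight of a path of length $n$ from $i$ to $j$. A path that attains it is called \emph{maximizing}. Every segment of a maximizing path is maximizing.

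Each node has an outgoing arc, so $A$ has elementary circuits. Let $\rho(A)$ be the greatest of their average weights $w(A,c)/|c|$, and call \emph{critical} the elementary circuits that attain it. We write $\tilde A$ for the matrix with entries $A_{ij}-\rho(A)$. It has the same critical circuits and maximizing paths as $A$, and $\rho(\tilde A)=0$.

\section{Memory loss property}\label{secmlp}
\subsection{Definition}
\begin{definition}
A matrix $C\in\M_k$ has \emph{rank~1} if $C_{ij}=a_i+b_j$ for some $a,b\in\rma^k$ and all $i,j$. A sequence $(A(n))_{n\in\NN}$ of random elements of $\M_k$ has the \emph{MLP} if, for some $N$, the product $A(N)\otimes\dots\otimes A(1)$ has rank~1 with positive probability.
\end{definition}

Once such a product has occurred, the differences $(X_n)_i-(X_n)_j$ no longer depend on $X_0$. J.~Mairesse~\cite{Mairesse} used this to obtain coupling with a unique stationary regime. S.~Gaubert and D.~Hong~\cite{GH} used it for the analyticity of the Lyapunov exponent, and G.~Merlet~\cite{CLT} for a central limit theorem.

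\subsection{Statements of the results}
We follow the conventions of~\cite{Merlet} for infinite entries.

\begin{definition}
A \emph{linear form} in the entries of a matrix, or of a pair of matrices, is an ordinary linear combination of these entries with real coefficients. Its value is $-\infty$ if an entry with non-zero coefficient is $-\infty$; entries with coefficient zero are ignored. An \emph{affine hyperplane} is the set where a non-zero form takes a given real value, and it is a \emph{hyperplane} if this value is~$0$.

We call a form \emph{small} if it is non-zero and its coefficients are integers between $-4k$ and~$4k$.
\end{definition}

For each $k$ there are finitely many small forms. The next two statements are theorems~3.3 and~3.4 of~\cite{Merlet}, the first with a bound on the coefficients added. The sequences need not be stationary.

\begin{theorem}\label{thdis}
Let $(A,B)\in\mP_k\times\M_k$ lie outside the finitely many hyperplanes defined by small forms. Then every i.i.d.\ sequence that takes each of the values $A$ and $B$ with positive probability has the MLP.

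More generally, $(A(n))_{n\in\NN}$ has the MLP if, for all $N$, the tuple $(A(1),\dots,A(N))$ takes each value in $\{A,B\}^N$ with positive probability.
\end{theorem}

\begin{theorem}\label{thsupp}
Let $S_\mu$ be the support of a probability measure $\mu$ on $\M_k$. Assume that no finite family of affine hyperplanes covers $S_\mu\cap\mP_k$. Then every i.i.d.\ sequence with law $\mu$ has the MLP.

More generally, $(A(n))_{n\in\NN}$ has the MLP if, for all $N$, the support of the law of $(A(1),\dots,A(N))$ contains $(S_\mu\cap\mP_k)^N$.
\end{theorem}

\subsection{Outline of the proof}
A \emph{pivot} of $A\in\mP_k$ is a node that lies on every critical circuit. Given a pivot $\kappa$, we set
$$u_i=\max_{p\text{ from }\kappa\text{ to }i}w(\tilde A,p),\qquad
v_j=\max_{p\text{ from }j\text{ to }\kappa}w(\tilde A,p),$$
where the paths have any length. Such paths exist because $A$ is primitive. Deleting an elementary circuit never decreases $w(\tilde A,p)$, so these maxima are finite and are attained by simple paths.

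\begin{definition}\label{defadm}
A pair $(A,B)\in\mP_k\times\M_k$ is \emph{admissible} if $A$ has a pivot for which the largest entries of the matrix $(u_i+B_{ij}+v_j)_{i,j}$ all lie in one row.

A matrix $M$ has a \emph{dominant loop} at $l$ if it is finite and every circuit that visits a node other than $l$ has average weight strictly less than $M_{ll}$.
\end{definition}

If $A$ has a pivot and $(A,B)$ is not admissible, then $B$ satisfies one of the equations
\begin{equation}\label{tie}
u_i+B_{ij}+v_j=u_{i'}+B_{i'j'}+v_{j'},\qquad i\ne i',
\end{equation}
with both sides finite. For fixed $A$, these equations define finitely many affine hyperplanes.

\begin{example}
For $A=\left(\begin{smallmatrix}-1&0\\0&-1\end{smallmatrix}\right)$, both nodes are pivots and $u=v=0$. Thus $(A,B)$ is admissible exactly when the two rows of $B$ have different maxima. This excludes $B=A$, and indeed no power of $A$ has rank~1.
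\end{example}

Here are the three lemmas. The first is the main one.

\begin{lemma}\label{lemmain}
If $(A,B)$ is admissible, then $B\otimes A^{\otimes n}$ has a dominant loop for some $n$.
\end{lemma}

\begin{lemma}\label{lemrank}
If $M$ has a dominant loop, there are an integer $r\ge1$ and a neighborhood $U$ of $M^{\otimes r}$ in $\M_k$ such that $X\otimes Y$ has rank~1 for all $X,Y\in U$.
\end{lemma}

\begin{lemma}\label{lemgen}
If $A\in\mP_k$ has no pivot, then a small form vanishes at $A$. If $(A,B)\in\mP_k\times\M_k$ is not admissible, then a small form vanishes at $(A,B)$.
\end{lemma}

\begin{proof}[Proof of theorems~\ref{thdis} and~\ref{thsupp}]
Let $(A,B)$ be admissible. Take $n$ from lemma~\ref{lemmain}, apply lemma~\ref{lemrank} to $M=B\otimes A^{\otimes n}$, and put $N=2r(n+1)$. Write $M^{\otimes r}\otimes M^{\otimes r}$ out as $C_N\otimes\dots\otimes C_1$, with each $C_t$ in $\{A,B\}$. By continuity, $(C_1,\dots,C_N)$ has an open neighborhood $W$ in $\M_k^N$ on which both halves of this product stay in $U$. On $W$ the whole product has rank~1. So a sequence has the MLP as soon as
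\begin{equation}\label{pos}
\PP\bigl[(A(1),\dots,A(N))\in W\bigr]>0 .
\end{equation}

In theorem~\ref{thdis}, the pair $(A,B)$ is admissible by lemma~\ref{lemgen}. The point $(C_1,\dots,C_N)$ has positive probability, so (\ref{pos}) holds.

In theorem~\ref{thsupp}, choose $A\in S_\mu\cap\mP_k$ at which no small form vanishes. It has a pivot by lemma~\ref{lemgen}. Then choose $B\in S_\mu\cap\mP_k$ outside the affine hyperplanes~(\ref{tie}), so that $(A,B)$ is admissible. The point $(C_1,\dots,C_N)$ belongs to the support of the law of $(A(1),\dots,A(N))$, which is $S_\mu^N$ in the i.i.d.\ case. Since $W$ is open, (\ref{pos}) holds.
\end{proof}

\section{Powers of one matrix}\label{secpowers}
\subsection{Long paths}
The following fact is a case of the classical turnpike property. It goes back to G.~Cohen et al.~\cite{CDQV}; see also M.~Akian, S.~Gaubert and C.~Walsh~\cite[section~7]{AGW} and G.~Merlet~\cite[lemma~4.1]{Merlet}. We include the usual proof.

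\begin{lemma}\label{lemlong}
If $\kappa$ is a pivot of $A\in\mP_k$, then all sufficiently long maximizing paths visit $\kappa$.
\end{lemma}

\begin{proof}
We may assume $\rho(A)=0$. Let $A^{\otimes s}$ be finite and let $c$ be a critical circuit. It passes through $\kappa$ and has weight $0$. So for $n=2s+q|c|$ with $q\in\NN$ we have
$$A^{\otimes n}_{ij}\ge A^{\otimes s}_{i\kappa}+A^{\otimes s}_{\kappa j},$$
a finite bound that does not depend on $q$.

The elementary circuits that avoid $\kappa$ are finitely many and not critical, so their average weights are at most $-\varepsilon$ for some $\varepsilon>0$. A path of length $n$ that avoids $\kappa$ consists of such circuits and fewer than $k$ other arcs. Its weight is therefore at most $kK-\varepsilon(n-k)$, where $K\ge0$ is an upper bound for the entries of $A$.

Hence, for $q$ large, every maximizing path of length $2s+q|c|$ visits $\kappa$. A longer maximizing path contains one of these as a segment.
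\end{proof}

\subsection{Perturbed powers}
Long products of matrices that share a single critical loop were shown to have rank~1, under suitable assumptions, by L.~Shue, B.~Anderson and S.~Dey~\cite{SAD}, by G.~Merlet~\cite[lemma~3.3]{Merlet}, and with explicit bounds by A.~Kennedy-Cochran-Patrick, S.~Sergeev and \v S.~Bere\v zn\'y~\cite{KSB}. We borrow their observation that optimal paths wait on the loop, but need it for one fixed matrix only.

\begin{proof}[Proof of lemma~\ref{lemrank}]
Let the dominant loop be at $l$. It is the only critical circuit of $M$, so $l$ is a pivot. By lemma~\ref{lemlong} there is $r\ge1$ such that every maximizing path of length $r$ visits $l$.

A maximizing path of length $2r$ then visits $l$ in each of its halves. It stays at $l$ between these visits, since otherwise replacing that segment by loops at $l$ would increase its weight. Its middle node is therefore $l$. Now $M^{\otimes r}_{ih}+M^{\otimes r}_{hj}$ is the greatest weight of a path of length $2r$ from $i$ to $j$ with middle node $h$. So $X=Y=M^{\otimes r}$ satisfy
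\begin{equation}\label{strict}
X_{ih}+Y_{hj}<X_{il}+Y_{lj}\qquad\text{for all $i,j$ and all $h\ne l$.}
\end{equation}
These finitely many strict inequalities remain true for $X$ and $Y$ near $M^{\otimes r}$, and they give $(X\otimes Y)_{ij}=X_{il}+Y_{lj}$.
\end{proof}

\section{Proof of the main lemma}\label{secmain}
\subsection{A product with a dominant loop}
\begin{proof}[Proof of lemma~\ref{lemmain}]
Put $\beta_i=\max_j(u_i+B_{ij}+v_j)$. Adding a constant to all entries of $A$, or of $B$, leaves $u$ and $v$ unchanged and only adds a constant to $B\otimes A^{\otimes n}$. So we may assume $\rho(A)=0$ and $\max_i\beta_i=0$. By admissibility there are $l$ and $m$ with
$$\beta_l=u_l+B_{lm}+v_m=0\qquad\text{and}\qquad\beta_i<0\ \text{ for } i\ne l .$$

For all large $n$, the matrix $A^{\otimes n}$ is finite and, by lemma~\ref{lemlong}, every maximizing path of length $n$ visits the pivot $\kappa$. Cutting such a path at $\kappa$ gives
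\begin{equation}\label{upper}
A^{\otimes n}_{hj}\le v_h+u_j\qquad\text{for all }h,j.
\end{equation}
On the other hand, there are arbitrarily long paths from $m$ to $l$ of weight $v_m+u_l$: go from $m$ to $\kappa$ with weight $v_m$, turn around a critical circuit any number of times, and go from $\kappa$ to $l$ with weight $u_l$. So we can fix $n$ such that $A^{\otimes n}$ is finite, (\ref{upper}) holds, and $A^{\otimes n}_{ml}=v_m+u_l$.

The matrix $M=B\otimes A^{\otimes n}$ is finite, and
$$M_{ll}\ge B_{lm}+v_m+u_l=0,\qquad M_{ij}\le\max_h\,(B_{ih}+v_h)+u_j=\beta_i-u_i+u_j .$$
Sum the second inequality along a circuit $(i_0,\dots,i_t)$. The terms in $u$ cancel, so its weight is at most $\beta_{i_0}+\dots+\beta_{i_{t-1}}$. This is negative if the circuit visits a node other than $l$. As $M_{ll}\ge0$, the loop at $l$ is dominant.
\end{proof}

The matrix $(v_h+u_j)_{h,j}$ in~(\ref{upper}) is the classical spectral projector of $A$, and the cancellation of $u$ is the usual diagonal scaling (see~\cite{BCOQ}).

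\subsection{The exceptional hyperplanes}
It remains to check that generic pairs are admissible. The forms below are of the same kind as those in the families $\mathcal E_1$ and $\mathcal E_3$ of~\cite{Merlet}. The family $\mathcal E_2$ of that paper is not needed.

\begin{proof}[Proof of lemma~\ref{lemgen}]
Fix a critical circuit $c$ of $A$. For a simple path or elementary circuit $p$ of $A$, consider the linear form
$$g_p(X)=|c|\,w(X,p)-|p|\,w(X,c).$$
Both $p$ and $c$ have length at most $k$ and neither repeats an arc, so the coefficients of $g_p$ are integers between $-k$ and $k$. The form involves only entries that are finite in $A$, and $g_p(A)=|c|\,w(\tilde A,p)$.

Suppose that $A$ has no pivot. Then some critical circuit $c'$ misses a node of $c$. We have $g_{c'}(A)=0$, and the arc of $c$ that leaves this node has coefficient $-|c'|\neq0$. So $g_{c'}$ is a small form that vanishes at $A$. Seen as a form on pairs, it vanishes at every $(A,B)$.

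Suppose now that $A$ has a pivot and $(A,B)$ is not admissible, so that an equation~(\ref{tie}) holds. Let $p,q,p',q'$ be simple paths that attain $u_i,v_j,u_{i'},v_{j'}$ respectively. Multiplied by $|c|$, the equation says that
$$(X,Y)\mapsto |c|\,(Y_{ij}-Y_{i'j'})+(g_p+g_q-g_{p'}-g_{q'})(X)$$
vanishes at $(A,B)$. The coefficients of this form are integers between $-4k$ and $4k$, and that of $Y_{ij}$ is $|c|\ne0$ because $i\ne i'$. So it is small.
\end{proof}

This completes the proof of both theorems.

\begin{remark}
The proof gives a finite test. An i.i.d.\ sequence has the MLP if the support of its law contains a primitive matrix $A$ with a pivot and a matrix $B\in\M_k$, primitive or not, outside the at most $k^3(k-1)/2$ affine hyperplanes~(\ref{tie}).

The closing remark of~\cite{Merlet} gives a criterion on supports that compares entries in different columns rather than different rows. It follows as well, because ``row'' may be replaced by ``column'' in definition~\ref{defadm}. Indeed, suppose that the largest entries of $(u_i+B_{ij}+v_j)_{i,j}$ all lie in column $m$, and that one of them is in position $(l,m)$. Normalize and choose $n$ as in the proof of lemma~\ref{lemmain}, and put $L=A^{\otimes n}\otimes B$. Then
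$$L_{mm}\ge0,\qquad L_{ij}\le v_i-v_j+\max_h\,(u_h+B_{hj}+v_j).$$
Each column of $L$ is either finite or identically $-\infty$. Let $J$ index the finite ones. The $J\times J$ submatrix $L'$ has a dominant loop at $m$, so some power $L'^{\otimes r}$ satisfies~(\ref{strict}) on $J$, with $m$ in place of $l$. Take $X=L^{\otimes(r+1)}$ and $Y=L^{\otimes r}\otimes A^{\otimes n}$. For $h\notin J$ we have $X_{ih}=-\infty$, and for $h\in J$ we have
$$X_{ih}+Y_{hj}=\max_{a,b\in J}\bigl(L_{ia}+(L'^{\otimes r})_{ah}+(L'^{\otimes r})_{hb}+A^{\otimes n}_{bj}\bigr).$$
Hence $X$ and $Y$ satisfy~(\ref{strict}) for all indices, with $m$ in place of $l$, and we conclude by continuity as before.
\end{remark}

\end{document}
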